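# The local universes theorem, one quantifier at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Lumsdaine–Warren coherence theorem, under its original hypotheses and for all seven of its type formers. A type former is described by a quantified sentence. Weak stability gives a witness for this sentence, and strict stability asks for a witness that commutes with substitution. A four-clause recursion on the sentence turns the first kind of witness into the second. Only one clause does any work, and it treats a single premise.

## 1. Introduction

We prove the following theorem. All its terms are defined in §2.

**Main Theorem** (Lumsdaine–Warren [LW, Theorem 3.4.1]). *Let $\mathcal C$ be a full comprehension category satisfying (LF). Then $\mathcal C_!$ is an equivalent full split comprehension category. If $\mathcal C$ has weakly stable binary sums, Π-types, Σ-types, identity types, zero types or unit types, then $\mathcal C_!$ has strictly stable ones. If $\mathcal C$ has weakly stable W-types relative to a stable class of Π-types, then $\mathcal C_!$ has strictly stable Π-types from that class, and strictly stable W-types over them.*

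As in [LW], a split comprehension category with strictly stable structure is what is meant by a model of the corresponding type theory.

### Previous proofs

Lumsdaine and Warren adapt Voevodsky's use of universes [KL]. For each rule they build an object representing all its premises, apply the weak structure there, and check stability. They write this out for sums, Π-types and identity types, and omit the other four proofs.

Awodey [A] recasts the construction in presheaves, for Π-, Σ- and identity types under more specific hypotheses. Lumsdaine and Shulman [LS, §12] build the representing objects uniformly for a class of inductive and higher inductive types.

The simplest proofs I know are those of Shulman [S, Appendix A] and Bocquet [B]. They show that the presheaf of all premises of a rule is a coproduct of representables, so that choices made at its generic elements extend naturally. Bocquet does this uniformly for a class of "polynomial sorts", and writes out the application to identity types.

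These proofs share two steps.

1. **Assembling a generic context.** One constructs an object for the whole list of premises of a rule and establishes its universal property. This is done either by hand or through closure properties of representability.
2. **Staging the rules.** The premises of an elimination rule mention the type being formed. So one first strictifies formation and introduction, keeps track of the weak stability of the result, and then repeats step 1 for elimination.

### What is new

The proof below needs neither step. It treats a whole type former as one sentence, in which the formed type is just a bound variable, and argues by induction on that sentence. The induction hypothesis concerns one instance at a time and requires no compatibility between instances. As a result, the only universal property needed is that of a single premise, which is (LF) restated (Lemma 1).

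The new statement is Theorem 2: *every weak solution of a specification yields a strict solution*. It holds for any pattern of quantifiers. Its proof contains one naturality calculation, from which all the stability equations for all seven formers follow.

I keep from the earlier proofs the idea of choosing at a generic element and substituting. Lemma 1 is the one-premise case of the representability used in [LW, S, B]. The clauses for weak solutions are those of Kripke–Joyal forcing [MM], with witnesses retained. The clauses for strict solutions are those of dependent sums and products of presheaves [H, AGH]. No result of these works is assumed.

**Conventions.** We regard all categories as small, enlarging the set-theoretic universe if necessary. As in [LW], existence hypotheses are read as supplying witnessing functions, with no conditions on those functions. The axiom of choice produces such functions from bare existence, and is used nowhere else.

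## 2. The definitions

This section recalls the notions in the statement of the theorem, following [LW].

### 2.1 Comprehension categories

A *full comprehension category* consists of a cloven fibration $\mathcal T\to\mathcal C$ and a fully faithful functor $\chi:\mathcal T\to\mathcal C^{\to}$ over $\mathcal C$ that sends cartesian arrows to pullback squares. It is *split* if the fibration is split.

An object $A$ of the fibre $\mathcal T(\Gamma)$ is a *type* over $\Gamma$. A *term* of $A$ is a section of its projection $\chi(A):\Gamma.A\to\Gamma$. A *reindexing* of $A$ along $\sigma:\Delta\to\Gamma$ is any cartesian arrow $A'\to A$ over $\sigma$. The chosen one has domain $A[\sigma]$. Terms reindex by pullback, and terms of $A[\sigma]$ correspond to lifts of $\sigma$ through $\chi(A)$.

A *telescope* $\Theta$ over $\Gamma$ is a finite list of types, each over the extension of $\Gamma$ by the preceding ones. The composite projections $\Gamma.\Theta\to\Gamma$ are the *display maps*. Reindexing gives a map $\sigma.\Theta:\Delta.\Theta[\sigma]\to\Gamma.\Theta$, which exhibits its domain as $\Delta\times_\Gamma\Gamma.\Theta$. For a type or term $v$ over $\Gamma.\Theta$, we abbreviate $v[\sigma.\Theta]$ to $v[\sigma]$.

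**Condition (LF).** The category $\mathcal C$ has finite products. Moreover, whenever $Y\to\Gamma$ is a display map and $Z\to Y$ is a display map or a product projection, there is an object $G\to\Gamma$ with bijections

$$(\mathcal C/Y)(\Delta\times_\Gamma Y,\,Z)\;\cong\;(\mathcal C/\Gamma)(\Delta,\,G),$$

natural in $\Delta\in\mathcal C/\Gamma$.

### 2.2 The splitting $\mathcal C_!$

This construction goes back to Giraud [G]. The base category is again $\mathcal C$. A type over $\Gamma$ is a triple $A=(V,E,n)$, with $E\in\mathcal T(V)$ and $n:\Gamma\to V$. Put $[A]=E[n]$. Arrows $B\to A$ are the arrows $[B]\to[A]$ of $\mathcal T$, and the comprehension is $\chi\circ[-]$. Put

$$(V,E,n)[\sigma]=(V,E,n\sigma).$$

The chosen lift of $\sigma$ is the unique arrow $E[n\sigma]\to E[n]$ over $\sigma$ commuting with the cartesian arrows to $E$. It is cartesian by cancellation. By uniqueness these lifts preserve identities and composites, so $\mathcal C_!$ is split.

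The functor $[-]$ is fully faithful and preserves comprehension. Every $E\in\mathcal T(\Gamma)$ is isomorphic over $\Gamma$ to $[(\Gamma,E,1)]$. Hence $\mathcal C_!$ is full and equivalent to $\mathcal C$, which is the first assertion of the theorem.

### 2.3 The type formers

We use the usual variable notation over an ambient object $\Gamma$. Thus $B(x{:}A)$ declares a type over $\Gamma.A$, and $t(x{:}A):B(x)$ declares a term of that type. Putting terms in place of variables denotes reindexing.

Every former has the shape

$$\forall a.\ \exists b.\ \forall c.\ \exists e.\ R. \tag{1}$$

Here $a$ lists the *parameters*, $b$ the *structure*, and $c$ the *inputs*. The term $e$ is the *output*, and $R$ lists the computation rules.

**Binary sums** (with $i=1,2$ throughout).

$$\begin{aligned}&\forall\,A_i.\quad \exists\,S,\ \ \nu_i(x{:}A_i):S.\\ &\forall\,M(s{:}S),\ \ d_i(x{:}A_i):M(\nu_i x).\quad \exists\,e(s{:}S):M(s).\quad e(\nu_i x)=d_i(x).\end{aligned}$$

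**Π-types.**

$$\begin{aligned}&\forall\,A,\ B(x{:}A).\quad \exists\,P,\ \ \mathsf{app}(x{:}A,f{:}P):B(x).\\ &\forall\,t(x{:}A):B(x).\quad \exists\,l:P.\quad \mathsf{app}(x,l)=t(x).\end{aligned}$$

We also write $\Pi_{x:A}B(x)$ for $P$, and $\lambda x.t(x)$ for $l$.

**Σ-types.**

$$\begin{aligned}&\forall\,A,\ B(x{:}A).\quad \exists\,S,\ \ \mathsf{pair}(x{:}A,y{:}B(x)):S.\\ &\forall\,M(s{:}S),\ \ d(x,y):M(\mathsf{pair}(x,y)).\quad \exists\,e(s{:}S):M(s).\quad e(\mathsf{pair}(x,y))=d(x,y).\end{aligned}$$

**Zero types.**

$$\exists\,O.\quad \forall\,M(z{:}O).\quad \exists\,e(z{:}O):M(z).\quad \text{true}.$$

**Unit types.**

$$\exists\,U,\ \ \mathsf{tt}:U.\quad \forall\,M(u{:}U),\ \ d:M(\mathsf{tt}).\quad \exists\,e(u{:}U):M(u).\quad e(\mathsf{tt})=d.$$

**Identity types** (in Frobenius form).

$$\begin{aligned}&\forall\,A.\quad \exists\,I(x,y{:}A),\ \ r(x{:}A):I(x,x).\\ &\forall\,\Xi(x,y{:}A,\,u{:}I(x,y)),\ \ M(x,y,u,\,z{:}\Xi(x,y,u)),\ \ d(x{:}A,\,z{:}\Xi(x,x,rx)):M(x,x,rx,z).\\ &\exists\,e(x,y,u,z):M(x,y,u,z).\quad e(x,x,rx,z)=d(x,z).\end{aligned}$$

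Here $\Xi$ is a telescope of any length $n\ge0$, that is, $n$ successive type declarations.

**W-types.** Write $F(x)=\Pi_{y:B(x)}W$ and $H(x,f)=\Pi_{y:B(x)}M(\mathsf{app}(y,f))$.

$$\begin{aligned}&\forall\,A,\ B(x{:}A).\quad \exists\,W,\ \ \mathsf{fold}(x{:}A,f{:}F(x)):W.\\ &\forall\,M(w{:}W),\ \ d(x{:}A,\,f{:}F(x),\,h{:}H(x,f)):M(\mathsf{fold}(x,f)).\\ &\exists\,e(w{:}W):M(w).\quad e(\mathsf{fold}(x,f))=d\big(x,f,\lambda y.\,e(\mathsf{app}(y,f))\big).\end{aligned}$$

Some of these terms appear in [LW] as maps between context extensions. The two forms agree by the correspondence between terms and lifts, together with fullness in the case of $\mathsf{app}$.

### 2.4 Weak and strict stability

A former of shape (1) is **weakly stable** if all parameters $a$, over any $\Gamma$, have a structure $b$ with this property: for every $\sigma:\Delta\to\Gamma$ and all inputs $c$ for $(a[\sigma],b[\sigma])$, there is an output $e$ satisfying $R$.

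In a split comprehension category, the former is **strictly stable** if there are operations $b(a)$ and $e(a,c)$, defined over every $\Gamma$ and satisfying $R$, such that

$$b(a)[\sigma]=b(a[\sigma]),\qquad e(a,c)[\sigma]=e(a[\sigma],c[\sigma]). \tag{2}$$

For W-types these two definitions make sense once strictly stable Π-types are fixed. The hypothesis on $\mathcal C$ uses a relative version instead.

A *stable class of Π-types* specifies, for each $A,B$, a nonempty class of *good* pairs $(P,\mathsf{app})$. For each good pair and each $t$, it also specifies a nonempty class of *good* terms $l$ satisfying the computation rule. Every reindexing of good data must be good. W-types are *weakly stable relative to this class* if:

- **(W1)** for all $A,B$ there is a type $W$, such that
- **(W2)** after any reindexing, and for any good choice of $F$, there is a term $\mathsf{fold}$, such that
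- **(W3)** after any further reindexing, and for any $M$, any good choice of $H$ and any $d$, there is a term $e$, such that
- **(W4)** after any further reindexing, the computation rule holds for any good choice of the λ-abstraction.

Two reindexings of a type along the same map differ by a unique isomorphism compatible with the cartesian arrows. Types, terms, equations between terms, and goodness all transport along such isomorphisms. So the weak notions do not depend on the cleaving. We may use arbitrary reindexings in them, including those implicit in the variable notation.

## 3. Strictification

In this section we work in $\mathcal C_!$ and assume (LF).

Let $X$ be a presheaf on $\mathcal C$. Think of $\xi\in X(\Gamma)$ as the tuple of data declared so far. A *declaration* $D$ over $X$ is of one of two kinds.

- A **type declaration** assigns a telescope $\Theta_\xi$ over $\Gamma$ to each $\xi$. Its set of values $D(\xi)$ is the set of types over $\Gamma.\Theta_\xi$.
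- A **term declaration** also assigns a type $A_\xi$ over $\Gamma.\Theta_\xi$. Its set of values $D(\xi)$ is the set of terms of $A_\xi$.

We require $\Theta_{\xi[\sigma]}=\Theta_\xi[\sigma]$ and $A_{\xi[\sigma]}=A_\xi[\sigma]$. The pairs $(\xi,v)$ with $v\in D(\xi)$ then form a presheaf $X.D$.

**Lemma 1** (generic values). *Fix $D$ and $\xi\in X(\Gamma)$. There is a family of maps $p_i:G_i\to\Gamma$ and values $g_i\in D(\xi[p_i])$ with the following property. For every $\sigma:\Delta\to\Gamma$ and $v\in D(\xi[\sigma])$, there is exactly one pair $(i,\ \tau:\Delta\to G_i)$ such that*

$$\sigma=p_i\tau,\qquad v=g_i[\tau].$$

*Proof.* Put $Y=\Gamma.\Theta_\xi$, and take $\Delta\times_\Gamma Y$ to be $\Delta.\Theta_\xi[\sigma]$.

For a term declaration, $v$ is a map $\Delta\times_\Gamma Y\to Y.A_\xi$ over $Y$. Use a single index $i$, and put $Z_i=Y.A_\xi$.

For a type declaration, $v$ is a pair $i=(V,E)$ together with a map $\Delta\times_\Gamma Y\to V$. Such a map is the same as a map over $Y$ into $Z_i=Y\times V$.

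In both cases (LF) gives objects $p_i:G_i\to\Gamma$ and bijections

$$D(\xi[\sigma])\;\cong\;\coprod_i(\mathcal C/Y)(\Delta\times_\Gamma Y,\,Z_i)\;\cong\;\coprod_i(\mathcal C/\Gamma)(\Delta,\,G_i).$$

(If the telescope is empty, take $G_i=Z_i$.) Both bijections are natural in $\Delta\in\mathcal C/\Gamma$, the first because it turns reindexing into precomposition. Let $g_i$ correspond to $(i,1_{G_i})$. By naturality, $g_i[\tau]$ corresponds to $(i,\tau)$. ∎

*Specifications* $\varphi$ over $X$, and their **weak solutions** at $\xi\in X(\Gamma)$, are defined inductively by the following table.

| Specification over $X$ | A solution at $\xi$ is |
|---|---|
| a subpresheaf $R\subseteq X$ | the symbol $*$, provided $\xi\in R(\Gamma)$ |
| $\bigwedge_k\varphi_k$, for a family of $\varphi_k$ over $X$ | a family $(s_k)_k$ of solutions of the $\varphi_k$ at $\xi$ |
| $\exists D.\varphi$, for $\varphi$ over $X.D$ | a pair $(v,s)$, where $v\in D(\xi)$ and $s$ solves $\varphi$ at $(\xi,v)$ |
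| $\forall D.\varphi$, for $\varphi$ over $X.D$ | a function $s$ sending each $\sigma:\Delta\to\Gamma$ and $v\in D(\xi[\sigma])$ to a solution $s(\sigma,v)$ of $\varphi$ at $(\xi[\sigma],v)$ |

**Strict solutions** are defined by the same table, with one extra requirement in the last row:

$$s(\sigma,v)[\rho]=s(\sigma\rho,\,v[\rho])\qquad\text{for all }\rho:\Delta'\to\Delta. \tag{3}$$

The substitution used here takes strict solutions at $\xi$ to strict solutions at $\xi[\sigma]$. It is defined in the same recursion: componentwise in the first three rows, and by $s[\sigma](\rho,v)=s(\sigma\rho,v)$ in the last. These formulas preserve (3) and satisfy $s[1]=s$ and $s[\sigma][\rho]=s[\sigma\rho]$.

**Theorem 2.** *Every weak solution $w$ of a specification $\varphi$ at $\xi$ yields a strict solution $w^\sharp$ of $\varphi$ at $\xi$.*

*Proof.* We use recursion on $\varphi$, for all $\Gamma$ and $\xi$ at once. In the first three cases put

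$$*^\sharp=*,\qquad \big((w_k)_k\big)^\sharp=(w_k^\sharp)_k,\qquad (v,w)^\sharp=(v,w^\sharp).$$

For $\forall D.\varphi$, take the generic values of $D$ at $\xi$ and put

$$\boxed{\;w^\sharp\big(p_i\tau,\ g_i[\tau]\big)\;=\;w(p_i,g_i)^\sharp\,[\tau].\;}$$

By Lemma 1, this defines $w^\sharp(\sigma,v)$ exactly once for each $(\sigma,v)$. The right side is a strict solution of $\varphi$ at $(\xi[p_i],g_i)[\tau]=(\xi[\sigma],v)$, as required.

If $(\sigma,v)$ corresponds to $(i,\tau)$, then $(\sigma\rho,v[\rho])$ corresponds to $(i,\tau\rho)$. Hence

$$w^\sharp(\sigma,v)[\rho]=w(p_i,g_i)^\sharp[\tau\rho]=w^\sharp(\sigma\rho,v[\rho]),$$

which is (3). ∎

## 4. Proof of the Main Theorem

It remains to read the hypothesis as a weak solution and the conclusion as a strict one.

**Step 1. The hypotheses pass from $\mathcal C$ to $\mathcal C_!$.** Call Π-data in $\mathcal C_!$ good if their image under $[-]$ is good.

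The functor $[-]$ leaves context extensions and terms unchanged, and sends reindexings to reindexings. So any universally quantified data in §2.4, given in $\mathcal C_!$, are data of the same kind in $\mathcal C$. The hypothesis on $\mathcal C$ supplies a witness for them.

If the witness is a term, it is already a term of $\mathcal C_!$, and satisfies the same equations. If it is a type $E$ over some $Y$, use $(Y,E,1)$, and transport the accompanying terms along $E[1]\cong E$. This isomorphism is itself a reindexing, so every reindexing of the new data is a reindexing of the old. All later clauses therefore remain true, and good data remain good.

**Step 2. The sentences of §2.3 are specifications.** Leave W-types aside until Step 5. Start from the terminal presheaf and read the declarations one at a time. We must check that the expressions in them commute with substitution in the ambient object $\Gamma$.

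Each expression is obtained by reindexing earlier data along maps $h:\Gamma.\Theta'\to\Gamma.\Theta$ over $\Gamma$. These maps are built from projections, terms, and maps into pullbacks. Hence the pullback $h_\sigma$ of $h$ along $\sigma$ is built in the same way from the reindexed data. Since $h\circ\sigma.\Theta'=\sigma.\Theta\circ h_\sigma$, splitness gives

$$v[h][\sigma]=v[\sigma][h_\sigma]$$

for every type or term $v$ over $\Gamma.\Theta$, as required. The same identity shows that the computation rules define a subpresheaf $R$.

For identity types, insert $\bigwedge_{n\ge0}$ after $\exists b$, with one conjunct for each length of $\Xi$.

**Step 3. Weak stability gives a weak solution.** A weak solution of a block $\forall D_1\cdots\forall D_k.\varphi$ at $\xi$ receives arguments $\sigma_1,v_1,\dots,\sigma_k,v_k$. It must return a weak solution of $\varphi$ at $(\xi[\sigma],v'_1,\dots,v'_k)$, where

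$$\sigma=\sigma_1\cdots\sigma_k,\qquad v'_j=v_j[\sigma_{j+1}\cdots\sigma_k].$$

So it suffices to have an answer for every $\sigma$ and every tuple of values over its domain. Weak stability gives these answers for both universal blocks of (1): it gives $b$ for the first and $e$ for the second. We obtain a weak solution over the terminal object $1$ of $\mathcal C$.

**Step 4. A strict solution gives strict stability.** By Theorem 2 there is a strict solution $s$ over $1$. Let $s_\Gamma$ be its reindexing along $\Gamma\to1$. Then $s_\Gamma[\sigma]=s_\Delta$ for every $\sigma:\Delta\to\Gamma$.

For a strict solution $q$ of a universal specification, write $q\cdot v=q(1,v)$. By (3),

$$(q\cdot v)[\sigma]=q(\sigma,v[\sigma])=q[\sigma]\cdot v[\sigma].$$

So application commutes with substitution. Taking components of pairs and families does too, by definition. Apply $s_\Gamma$ to the entries of $a$, and then to those of $c$, and name the components:

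$$s_\Gamma\cdot a=\big(b(a),\,q_a\big),\qquad q_a\cdot c=\big(e(a,c),\,*\big).$$

For identity types, use the $n$th component of $q_a$. The operations $b$ and $e$ are built from $s_\Gamma$ by application and taking components, so they satisfy (2). The last component $*$ says that they satisfy $R$. This proves the theorem for the first six formers.

**Step 5. W-types.** Given a stable class of Π-types, consider the specification

$$\forall A,B.\ \exists P,\mathsf{app}.\ \Big((P,\mathsf{app})\text{ is good}\ \wedge\ \forall t.\ \exists l.\ l\text{ is good}\Big).$$

Goodness defines subpresheaves because the class is stable. The specification has a weak solution because good choices always exist and remain good under reindexing. Step 4 gives strictly stable operations $\Pi,\mathsf{app},\lambda$, all of whose values are good.

Interpret $F$, $H$, $\mathsf{app}$ and $\lambda$ in the W-sentence by these operations. They commute with substitution, so Step 2 makes that sentence a specification.

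Now use (W1)–(W4) in $\mathcal C_!$. Take the reindexings in (W2) and (W4) to be identities, and make every good choice by our strict operations. Then:

- (W1) and (W2) give $b=(W,\mathsf{fold})$.
- For any $\sigma$, strict stability says that $F[\sigma]$ is the chosen Π-type for $B[\sigma]$ and $W[\sigma]$. So (W3) gives an output $e$ for all inputs $(M,d)$ for $(a[\sigma],b[\sigma])$.
- (W4) gives the computation rule.

This is weak stability in the shape (1), and Steps 3 and 4 finish the proof. ∎

## 5. Remarks

**Where the saving comes from.** The map $w\mapsto w^\sharp$ is never required to commute with substitution, and generic values at different $\xi$ are never compared. Compatibility with substitution is part of each strict solution, and a single solution over $1$ serves every context. Unwinding the recursion for a particular rule produces iterated exponentials like those of [LW]. The proof does not need to name them or to know what they represent.

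**Further formers.** Section 3 mentions no type former. Another sentence of the kind in §2.3 therefore needs no new argument. Examples are natural numbers, based identity types, and formers with propositional computation rules over given strict identity types.

**Equations between types.** Theorem 2 allows such equations, but Step 1 does not preserve them. This accounts for their exclusion in [LW, §4.1].
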